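# Effective Jet-Flow and Multiple Consensus in Finite and Infinite Populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolouki and Malhamé proved that a finite chain of Class $\mathcal P^*$ is class-ergodic if and only if the infinite jet-flow property holds over each island, and they left infinite populations open. We extend their theorem to countable populations. Weights need to stay bounded away from zero only for the agents under study, and jet-flow is replaced by an effective flow that accounts for relays through the other agents. The criterion also governs the averaging inequality. For the inequality the assumption on the weights is necessary, which gives a characterization valid for every chain. Direct flows suffice when the lower bound on the weights is uniform. Without uniformity, adding interactions can destroy convergence, so no monotone criterion is exact. Divergence of the squared flows still forces consensus in the mean, and the exponent two is optimal.

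## I. Introduction

The convergence of repeated averaging with time-varying rates has been studied under progressively weaker forms of reciprocity. Touri and Nedić [2] unified several of them through Class $\mathcal P^*$, the chains with an absolute probability sequence bounded away from zero. Using Sonin's Decomposition-Separation (D-S) Theorem [3], Bolouki and Malhamé [1, Theorem 4] then characterized multiple consensus in this class by flows across jets. Later, Parasnis, Franceschetti and Touri [4] identified the self-confident members of the class, and Proskurnikov, Calafiore and Cao [5] studied averaging inequalities. These results concern finitely many agents. The passage to infinitely many is raised at the end of [1], the obstacle being that the D-S Theorem is then unavailable.

Let $\mathcal V$ be a finite or countably infinite set of agents, and let $\{A(t)\}_{t\ge0}$ be a chain of row-stochastic matrices indexed by $\mathcal V$. We consider

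$$x(t+1)=A(t)x(t) \tag{1}$$

and its relaxation

$$x(t+1)\le A(t)x(t). \tag{2}$$

A *subsolution* is a bounded nonnegative sequence $\{x(t)\}_{t\ge s}$ satisfying (2). Nonnegativity costs nothing in questions of convergence: if $x$ satisfies (2) and is bounded above, then $(x+c)_+$ is a subsolution for every constant $c$.

Write $\Phi(t,s)=A(t-1)\cdots A(s)$. The chain is *class-ergodic* if $\lim_t\Phi_{ij}(t,s)$ exists for all $i,j,s$. Two agents then share an *ergodic class* if their limit rows agree for every $s$. The chain is *ergodic* if every limit is a stochastic matrix with equal rows.

A *weight sequence* consists of vectors $\pi(t)\in[0,\infty)^{\mathcal V}$ with

$$\pi'(t+1)A(t)\le\pi'(t).$$

It is *summable* if $\sum_i\pi_i(0)<\infty$, in which case this sum bounds every $\sum_i\pi_i(t)$. An *absolute probability sequence* is a weight sequence of probability vectors. A set $S$ is *heavy* if $\liminf_t\inf_{i\in S}\pi_i(t)>0$.

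Class $\mathcal P^*$ has two natural extensions. A chain is in $\mathcal P^*_{\rm u}$ if $\mathcal V$ is heavy for some weight sequence. It is in the larger class $\mathcal P^*_{\rm loc}$ if some weight sequence makes every singleton heavy. The first class contains all infinite doubly stochastic chains. The second contains all chains with a common positive stationary distribution.

Our results are the following.

1. Theorem 2 gives a necessary and sufficient jet-flow condition for convergence, and for agreement, on any heavy set. It assumes nothing about the other agents. It settles both classes above and contains the criterion of [1].
2. Theorem 3 characterizes the convergence of all subsolutions, with no assumption on the chain. To our knowledge this is new even for finite $\mathcal V$.
3. Theorems 4 and 5 determine how far the direct flows of [1] remain useful outside $\mathcal P^*_{\rm u}$.

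Throughout, a prime denotes transposition and $1_S$ is the indicator vector of $S$. Given $\pi$, a subsolution starting at time $s$ is *admissible* if $\pi'(s)x(s)<\infty$. Then $\pi'(t)x(t)$ is nonincreasing. The columns of $\Phi(\cdot,s)$ are always admissible, and so is every subsolution when $\pi$ is summable.

Section II defines effective flows, and Section III proves the separation result that replaces the D-S Theorem. Section IV contains the main theorems, which Section V compares with earlier work. Sections VI and VII treat direct flows and continuous time, and Section VIII concludes.

## II. The Effective Jet-Flow Property

**Definition 1.** A *jet* in $S\subseteq\mathcal V$ is a sequence $J=\{J(t)\}_{t\ge0}$ of subsets of $S$ (see [1], [3]). It is *finite* if each $J(t)$ is finite, and *proper* if $\emptyset\ne J(t)\ne S$ for all $t$. It *has a limit* if $1_{J(t)}(i)$ is eventually constant for each $i$. Its *direct flow* is

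$$U(J)=\sum_{t\ge0}\sum_{i,j\in\mathcal V}a_{ij}(t)\,\big|1_{J(t+1)}(i)-1_{J(t)}(j)\big|.$$

The *islands* are the components of the graph that joins $i\ne j$ when $\sum_t(a_{ij}(t)+a_{ji}(t))=\infty$.

For finite $\mathcal V$, an island $I$ has summable interactions with its complement. The *infinite jet-flow property over $I$* of [1] therefore says that $U(J)=\infty$ for every proper jet in $I$.

To account for relays, we use the classical device of watching a Markov chain on a subset [10]. Under $\mathsf P_{i,t}$, let $X_t=i,X_{t-1},\dots,X_0$ be the walk that moves backward in time, with $\mathsf P(X_\tau=j\mid X_{\tau+1}=k)=a_{kj}(\tau)$. Thus $\mathsf P_{i,t}(X_s=j)=\Phi_{ij}(t,s)$. Given $S$, let $\sigma$ be the largest $\tau<t$ with $X_\tau\in S$, and put $\sigma=-1$ if there is none.

**Definition 2.** The *effective rates* on $S$ are

$$a^S_{ij}(t,\tau)=\mathsf P_{i,t}(\sigma=\tau,\ X_\tau=j),\qquad i,j\in S,\quad 0\le\tau<t.$$

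The *effective flow* of a jet $J$ in $S$ is

$$U^S(J)=\sum_{t\ge1}\sum_{i\in S}u_i(t),\qquad u_i(t)=\Big|1_{J(t)}(i)-\sum_{\tau<t}\sum_{j\in J(\tau)}a^S_{ij}(t,\tau)\Big|.$$

A finite jet with $U^S(J)<\infty$ is *detached*. The *effective jet-flow property* holds over $S$ if every finite jet in $S$ without a limit has infinite effective flow.

The number $u_i(t)$ is the probability that the walk's membership in $J$ has changed at its next visit to $S$. A walk that never returns counts as being outside $J$. We have $a^S_{ij}(t+1,t)=a_{ij}(t)$ and $U^{\mathcal V}=U$.

**Example 1.** Let $\epsilon_t=1/(t+2)$ and

$$A(t)=\begin{bmatrix}1-\epsilon_t&\epsilon_t&0\\1-\epsilon_t&0&\epsilon_t\\0&0&1\end{bmatrix}.$$

There is a single island. However, on $S=\{1,3\}$ the only nonzero effective rates between the two agents are $a^S_{13}(t,t-2)=\epsilon_{t-1}\epsilon_{t-2}$. The constant jet $\{1\}$ is therefore detached.

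**Lemma 1.** *For finite $\mathcal V$, the effective jet-flow property holds over $\mathcal V$ if and only if the infinite jet-flow property holds over each island.*

*Proof.* A proper jet of finite flow in an island has no limit, since the limit would disconnect the island.

Conversely, suppose that $J$ has no limit and $U(J)<\infty$. For some island $I$, the jet $K=J\cap I$ has no limit. Both $K$ and $I\setminus K$ have flow at most $U(J)+U(I)<\infty$. Passing from an empty set to a nonempty one costs at least one unit of flow. If either jet were empty infinitely often, it would thus be eventually empty, and $K$ would have a limit. Hence $K$ becomes a proper jet in $I$, still of finite flow, after finitely many of its terms are changed. ∎

The next lemma supplies the necessity of our conditions.

**Lemma 2.** *Let $\pi$ be a weight sequence and $J$ a detached jet in $S$. There is an admissible solution of (1) with $|x_i(t)-1_{J(t)}(i)|\le1/3$ for all $i\in S$ and all large $t$.*

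*Proof.* Choose $s$ with $\sum_{\tau>s}\sum_{k\in S}u_k(\tau)\le1/3$. Let $E$ be the event that the walk is in $S$ at some time $\tau\le s$, and that $X_\tau\in J(\tau)$ for the largest such $\tau$. This event depends only on $X_s,\dots,X_0$, so $x_k(t)=\mathsf P_{k,t}(E)$ solves (1) for $t\ge s$. Moreover,

$$\pi'(s)x(s)\le\sum_{\tau\le s}\sum_{j\in J(\tau)}\sum_k\pi_k(s)\Phi_{kj}(s,\tau)\le\sum_{\tau\le s}\sum_{j\in J(\tau)}\pi_j(\tau)<\infty.$$

Let $i\in S$ and $t>s$. If $1_E\ne1_{J(t)}(i)$, then some visit to an agent $k\in S$ at a time $\tau>s$ is followed by a change of membership. By the Markov property and a union bound, this has probability at most $1/3$. ∎

## III. A Substitute for the D-S Theorem

Fix a weight sequence $\pi$ and a heavy set $S$. Choose $p>0$ such that $\pi_i(t)\ge p$ on $S$ for all large $t$. Cutting along levels of a solution is Sonin's idea of a barrier [3], and convex comparison functions are used in [2]. We first show that heavy agents keep away from almost every level.

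**Lemma 3.** *Let $x$ be an admissible subsolution. For all but countably many $\lambda>0$, there is $\delta\in(0,\lambda)$ such that $\inf_{i\in S}|x_i(t)-\lambda|\ge\delta$ for all large $t$.*

*Proof.* For $\lambda\ge0$, put

$$\phi_t(\lambda)=\sum_k\pi_k(t)(x_k(t)-\lambda)_+. \tag{3}$$

These functions are finite and convex. They are nonincreasing in $t$, because $(x-\lambda)_+$ is a subsolution. Their limit $\phi$ is convex, hence differentiable outside a countable set.

At a point $\lambda>0$ of differentiability, choose $h\in(0,\lambda)$ with $\phi(\lambda+h)+\phi(\lambda-h)-2\phi(\lambda)<ph/2$. For large $t$,

$$\sum_k\pi_k(t)\big(h-|x_k(t)-\lambda|\big)_+=\phi_t(\lambda+h)+\phi_t(\lambda-h)-2\phi_t(\lambda)<ph/2.$$

Take $\delta=h/2$. ∎

**Lemma 4.** *For every agent $k$ and time $\tau$,*

$$\sum_{t\ge\tau}\sum_{i\in S}\pi_i(t)\,\mathsf P_{i,t}(\sigma<\tau,\ X_\tau=k)\le\pi_k(\tau). \tag{4}$$

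*Furthermore, let $y$ be an admissible subsolution starting at time $T$, and put $\rho=\max(\sigma,T)$. Then $e_i(t)=\mathsf E_{i,t}[y_{X_\rho}(\rho)]-y_i(t)$ is nonnegative for $t>T$, and*

$$\sum_{t>T}\sum_{i\in S}\pi_i(t)e_i(t)\le\pi'(T)y(T). \tag{5}$$

*Proof.* Let $\mu_k(\tau)$ be the left side of (4) restricted to $t\le n$, where $n\ge\tau$. If $k\in S$, only $t=\tau$ contributes, and $\mu_k(\tau)=\pi_k(\tau)$. If $k\notin S$, then $\mu_k(n)=0$, and $\mu_k(\tau)=\sum_l\mu_l(\tau+1)a_{lk}(\tau)$ for $\tau<n$. Downward induction gives $\mu(\tau)\le\pi(\tau)$. Letting $n\to\infty$ proves (4).

Put $d(\tau)=A(\tau-1)y(\tau-1)-y(\tau)\ge0$. The event $\{\sigma<\tau\}$ is determined by $X_t,\dots,X_\tau$. Telescoping along the walk therefore gives

$$e_i(t)=\sum_{\tau=T+1}^t\sum_k\mathsf P_{i,t}(\sigma<\tau,\ X_\tau=k)\,d_k(\tau)\ge0.$$

By (4), the left side of (5) is at most $\sum_{\tau>T}\pi'(\tau)d(\tau)$. Since $\pi'(\tau)d(\tau)\le\pi'(\tau-1)y(\tau-1)-\pi'(\tau)y(\tau)$, inequality (5) follows. ∎

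**Theorem 1.** *Let $x$ be an admissible subsolution. For all but countably many $\lambda>0$, there is $T$ such that the following jet in $S$ is detached:*

$$J(t)=\{i\in S:x_i(t)>\lambda\}\ \text{ for }t>T,\qquad J(t)=\emptyset\ \text{ for }t\le T.$$

*Proof.* Take $\lambda$ and $\delta$ from Lemma 3. Choose $T$ so that its conclusion and the bound $\pi_i(t)\ge p$ hold on $S$ for $t\ge T$. The jet is finite, because $p\lambda|J(t)|\le\pi'(T)x(T)$.

Define $y(T)=x(T)$ and $y(t)=(x(t)-\lambda)_+$ for $t>T$. This is an admissible subsolution. Let $e_i(t)$ be as in Lemma 4.

Fix $i\in S$ and $t>T$, and write $\xi=x_{X_\rho}(\rho)$ and $\eta=y_{X_\rho}(\rho)$. Let $G$ be the event that $\sigma>T$ and $X_\sigma\in J(\sigma)$, so that $u_i(t)=|1_{J(t)}(i)-\mathsf P_{i,t}(G)|$. On $G$ we have $\eta=\xi-\lambda\ge\delta$. Off $G$ we have $\eta-(\xi-\lambda)\ge\delta$, since this difference equals $\lambda$ if $\rho=T$ and $\lambda-\xi$ otherwise.

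If $i\notin J(t)$, then $e_i(t)=\mathsf E_{i,t}\eta\ge\delta\,\mathsf P_{i,t}(G)$. If $i\in J(t)$, then Lemma 4 applied to $x$ gives $y_i(t)=x_i(t)-\lambda\le\mathsf E_{i,t}(\xi-\lambda)$. Hence $e_i(t)\ge\delta(1-\mathsf P_{i,t}(G))$.

In both cases $e_i(t)\ge\delta u_i(t)$. As $u_i(t)=0$ for $t\le T$, inequality (5) yields

$$U^S(J)\le\frac{\pi'(T)x(T)}{p\delta}<\infty.\qquad∎$$

## IV. Convergence of Heavy Agents

**Theorem 2.** *Let $S$ be heavy for a weight sequence $\pi$, and let $i,k\in S$. Fix any one of the following properties of a sequence of vectors $z(t)$:*

$$z_i(t)\text{ converges};\qquad z_i(t)-z_k(t)\to0;\qquad z_i(t)\to0.$$

*The following are equivalent.*

*(a) For every $s$, every column of $\Phi(\cdot,s)$ has the property.*

*(b) For every detached jet $J$ in $S$, the sequence $1_{J(t)}$ has the property.*

*(c) Every admissible subsolution has the property.*

*In particular, the rows of $\Phi(t,s)$ indexed by $S$ converge entrywise for all $s$ if and only if the effective jet-flow property holds over $S$.*

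*Proof.* Statement (c) contains (a).

Assume (a). For $l\in S$ and large $t$ we have $\Phi_{lj}(t,s)\le\pi_j(s)/p$. By dominated convergence, every admissible solution of (1) has the property. If the indicator of a detached jet lacked it, so would the solution given by Lemma 2. This proves (b).

Suppose that an admissible subsolution $x$ lacks the property. Since $x$ is bounded and nonnegative, passing to subsequences gives an open interval of levels $\lambda>0$ with the following feature. In the first case, $x_i(t)$ lies on each side of $\lambda$ infinitely often. In the second, $\lambda$ separates $x_i(t)$ from $x_k(t)$ infinitely often. In the third, $x_i(t)>\lambda$ infinitely often. Theorem 1 applies to some level in this interval and gives a detached jet that violates (b). ∎

**Corollary 1.** *A chain in $\mathcal P^*_{\rm u}$ is class-ergodic if and only if $U(J)=\infty$ for every finite jet without a limit. In that case each island lies in one ergodic class, and the limit rows vanish on infinite islands. If, in addition, each agent interacts with only finitely many others over all time, then every finite island is an ergodic class.*

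*Proof.* Apply Theorem 2 with $S=\mathcal V$. The limit of a detached jet cannot separate two agents with infinite total interaction, so each island lies in one class. For large $t$ we have $\sum_i\Phi_{ij}(t,s)\le\pi_j(s)/p$, so a class with a nonzero limit row is finite. Under the last assumption, a finite island is itself a detached constant jet, which separates its members from all other agents. ∎

For finite $\mathcal V$, Corollary 1 and Lemma 1 give the criterion and the ergodic classes of [1, Theorem 4].

**Corollary 2.** *A chain in $\mathcal P^*_{\rm loc}$ is class-ergodic if and only if the effective jet-flow property holds over every finite set, or equivalently over every singleton.*

*Suppose this holds and the weights are summable. Then every subsolution converges. Moreover, the ergodic classes partition any finite set $S$ into the components of the graph that joins $i\ne k$ when*

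$$\sum_{t>\tau\ge0}\big(a^S_{ik}(t,\tau)+a^S_{ki}(t,\tau)\big)=\infty. \tag{6}$$

*Proof.* Finite sets are heavy, so only the last statement needs an argument. Summing (4) over $k$ with $\tau=T+1$ shows that

$$\sum_t\mathsf P_{i,t}(\sigma\le T)<\infty\qquad(i\in S,\ T\ge0). \tag{7}$$

A detached jet in $S$ is constant after some time $T$. If it then separates $i$ from $k$, the terms of (6) with $\tau>T$ sum to at most $U^S(J)$, and the other terms are summable by (7). Thus agents joined by (6) share a class, by Theorem 2. Conversely, each component is a detached constant jet, since (7) bounds the contribution of walks with $\sigma=-1$. Distinct components therefore lie in distinct classes. ∎

We now drop every assumption on the chain. For a fixed agent $i$, put

$$q(t,s)=\mathsf P_{i,t}(X_\tau\ne i\text{ for }s\le\tau<t),\qquad R_i(s)=\sum_{t>s}q(t,s).$$

For a constant chain, $1+R_i(s)$ is the mean return time to $i$.

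**Theorem 3.** *For an arbitrary chain and an agent $i$, the following are equivalent.*

*(a) $x_i(t)$ converges for every subsolution.*

*(b) $\liminf_{s\to\infty}\liminf_{t\to\infty}\Phi_{ii}(t,s)>0$.*

*(c) The set $\{i\}$ is heavy for some summable weight sequence, and the effective jet-flow property holds over $\{i\}$.*

*If $\inf_ta_{ii}(t)>0$, these are also equivalent to*

*(d) $\limsup_sR_i(s)<\infty$.*

*Proof.* Theorem 2 shows that (c) implies (a).

*Step 1: (a) implies (b).* By (a), $\nu(s)=\lim_t\Phi_{ii}(t,s)$ exists. Suppose that $\liminf_s\nu(s)=0$. We can then choose positive times $t_n$, $n\ge1$, with $t_{n+1}\ge t_n+2$ and

$$\Phi_{ii}(t,t_n)<2^{-n-1}\quad\text{for all }t\ge t_{n+1}-1.$$

Start from $x(0)=1_{\mathcal V}$ and follow (1), except that $x_i(t_n)$ is reset to zero for each $n$. This is a subsolution. Each reset subtracts at most one from $x_i$, so

$$x_i(t_{n+1}-1)\ge1-\sum_{m\le n}\Phi_{ii}(t_{n+1}-1,t_m)\ge1/2.$$

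Thus $x_i$ does not converge, a contradiction.

*Step 2: (b) implies (c).* By a diagonal argument, there are times $t_n\to\infty$ such that $\pi_j(s)=\lim_n\Phi_{ij}(t_n,s)$ exists for all $j,s$. By Fatou's lemma, $\pi$ is a weight sequence of total mass at most one. By (b), $\{i\}$ is heavy for it.

Let $J$ be a detached jet in $\{i\}$. If $J(s)=\emptyset$ and $J(t)=\{i\}$ with $t>s$, a walk from $(i,t)$ to $(i,s)$ must change membership between two consecutive visits to $i$. Hence $\Phi_{ii}(t,s)\le\sum_{\tau>s}u_i(\tau)$. If $J$ had no limit, we could take first $t$ and then $s$ arbitrarily large, contradicting (b).

*Step 3: (b) is equivalent to (d).* Fix $t>s$. For $s\le\tau\le t$, let $H(\tau)$ be the probability under $\mathsf P_{i,t}$ that the walk is at $i$ at some time in $[s,\tau]$. Splitting according to the smallest such time gives

$$H(\tau)=\Phi_{ii}(t,s)+\sum_{r=s+1}^{\tau}\Phi_{ii}(t,r)\,q(r,s),\qquad H(t)=1.$$

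Under (b), let $t\to\infty$ in $H(t)=1$. Fatou's lemma bounds $R_i(s)$ uniformly for large $s$.

Conversely, $\Phi_{ii}(t,\tau)\le H(\tau)$ implies $H(\tau-1)\ge(1-q(\tau,s))H(\tau)$. With $\gamma=\inf_ta_{ii}(t)$ we have $q(\tau,s)\le1-\gamma$, and therefore

$$\Phi_{ii}(t,s)=H(s)\ge\prod_{\tau=s+1}^t\big(1-q(\tau,s)\big)\ge e^{-R_i(s)/\gamma}.\qquad∎$$

**Corollary 3.** *All subsolutions of an arbitrary chain converge if and only if the chain is in $\mathcal P^*_{\rm loc}$ with summable weights and has the effective jet-flow property over every finite set.*

*For finite $\mathcal V$, this happens if and only if some tail $\{A(t)\}_{t\ge T}$ is in $\mathcal P^*$ and the infinite jet-flow property holds over each island.*

*Proof.* Suppose that all subsolutions converge. Combine the sequences of Step 2, one for each agent, with positive coefficients summing to one. Every singleton is heavy for the result, which is an absolute probability sequence when $\mathcal V$ is finite. Everything else follows from Theorem 2 and Lemma 1, since an absolute probability sequence of a tail extends backward by $\pi'(s)=\pi'(T)\Phi(T,s)$. ∎

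**Remark 1.** For equation (1) alone, our criterion does not cover agents that are not heavy, and knowing which jets have finite flow cannot decide their convergence. Let agents 1 and 3 keep their states, and let $x_2(t+1)=\theta_tx_1(t)+(1-\theta_t)x_3(t)$ with $\theta_t\in[1/3,2/3]$. This chain is class-ergodic exactly when $\theta_t$ converges. Yet the finiteness of each $U^S(J)$ does not depend on $\{\theta_t\}$.

## V. Relationship to Previous Work

### A. Averaging inequalities

For finite $\mathcal V$, the paper [5] characterizes convergence of (2) when $A(t)$ is constant. In the time-varying case it gives sufficient conditions based on reciprocity. Corollary 3 is necessary and sufficient for all chains.

The criterion is particularly explicit for finite *self-confident* chains, those with $\inf_{i,t}a_{ii}(t)>0$. By [4], such a chain is in $\mathcal P^*$ if and only if there are $p_0,\beta>0$ with

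$$p_0\sum_{t=s}^{T}\sum_{i\in S,\,j\notin S}a_{ij}(t)\le\beta+\sum_{t=s}^{T}\sum_{i\in S,\,j\notin S}a_{ji}(t)\quad\text{for all }S\text{ and }s\le T. \tag{8}$$

Each change in the membership of $i$ adds at least $a_{ii}(t)$ to the flow of a jet, so the jet-flow condition is automatic. Also $\pi_i(t)\ge a_{ii}(t)\pi_i(t+1)$, so the chain is in $\mathcal P^*$ whenever a tail is. Hence all subsolutions converge if and only if (8) holds.

### B. Infinite populations

Cohn [6] studied products of countable stochastic matrices, including positive chains, through the tail $\sigma$-field. Mukherjea and Nakassis [7] studied convergent countable chains, and Grabchak and Sonin [8] proved zero-one laws and existence results for absolute probabilities. Gantert and Vilkas [9] treat random pairwise averaging on infinite graphs. We know of no earlier jet-flow characterization for infinite populations.

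The argument of Subsection A shows that every chain in $\mathcal P^*_{\rm loc}$ with $\inf_ta_{ii}(t)>0$ for each $i$ is class-ergodic. This extends the deterministic self-confident case of [2] to infinite populations.

Suppose in addition that the weights are summable and that interactions follow the edges of a fixed tree. Take for $S$ the path between two agents. A walk that leaves $S$ can only return where it left, so (6) involves direct rates only. The ergodic classes are then exactly the islands.

## VI. The Limits of Direct Flows

One would like direct flows to characterize class-ergodicity throughout $\mathcal P^*_{\rm loc}$. We show that they cannot. The construction uses counter-flow heat exchange, in which two finely divided bodies almost swap temperatures through pairwise contacts [11].

**Theorem 4.** *There are chains $\{A(t)\}$ and $\{B(t)\}$ on a countable set, reversible with respect to the same positive probability vector, with the following properties.*

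*(i) $b_{ij}(t)\ge a_{ij}(t)$ for $i\ne j$, and $b_{ii}(t)\ge a_{ii}(t)/2$.*

*(ii) Both chains have a single island, and every proper jet in $\mathcal V$ has infinite direct flow.*

*(iii) $\{A(t)\}$ is ergodic, but $\{B(t)\}$ is not class-ergodic.*

By (i) and (iii), no requirement that certain nonnegative combinations of the rates diverge can characterize class-ergodicity in $\mathcal P^*_{\rm loc}$. This remains true if the coefficients may depend on $\pi$.

*Proof.* The population has two sides, $+$ and $-$. For each $k\ge1$, each side contains a block of $n_k=4^k$ agents, each of weight $8^{-k}/2$. This block carries a fraction $2^{-k}$ of the weight of its side.

An *exchange* between the two $k$th blocks has one step for each pair $(a,b)\in\{1,\dots,n_k\}^2$, in lexicographic order. In chain $B$, agent $a$ of the $+$ block and agent $b$ of the $-$ block adopt their mean. In chain $A$ they do so only when $a=b$, and the other steps are identity matrices. A *round of type $k$* consists of:

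1. an exchange between the $k$th blocks;
2. averaging within each of these two blocks;
3. a second exchange;
4. weighted averaging within each side;
5. swapping each agent's state with that of its counterpart on the other side.

Both chains perform $2^k$ rounds of type $k$, for $k=1,2,\dots$ in turn. Reversibility and (i) are immediate. Operations 4 and 5 give a single island.

After a complete round, the state is $c+d$ on one side and $c-d$ on the other. In chain $A$, the next round, of type $k$, sets both $k$th blocks to $c$ and so multiplies $d$ by $-(1-2^{-k})$. Since $(1-2^{-k})^{2^k}\le e^{-1}$, every bounded solution converges uniformly to its weighted mean. Thus $\{A(t)\}$ is ergodic.

If a proper jet had finite flow under $A$, the solution started from $1_{J(s)}$ at a late time $s$ would stay uniformly within $1/3$ of $1_{J(t)}$. This contradicts uniform convergence. Together with (i), this proves (ii).

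Now consider an exchange in chain $B$, with $n=n_k$ and initial block values $1$ and $0$. The common value $g(a,b)$ produced at step $(a,b)$ satisfies

$$g(a,b)=\tfrac12\big(g(a-1,b)+g(a,b-1)\big),\qquad g(a,0)=1,\quad g(0,b)=0.$$

Hence $g(a,n)=\mathsf P(Z<a)$, where $Z$ counts the tails before the $n$th head of a fair coin. Since $Z$ has mean $n$ and variance $2n$, the final mean of the $+$ block is

$$\eta_k=\frac{\mathsf E(n-Z)_+}{n}=\frac{\mathsf E|Z-n|}{2n}\le\frac1{\sqrt{2n}}\le2^{-k}.$$

The other block has mean $1-\eta_k$. Operations 1–3 thus multiply the difference of the block means by $(1-2\eta_k)^2$. A round multiplies $d$ by $-(1-2^{-k}\theta_k)$, where

$$0\le\theta_k=4\eta_k(1-\eta_k)\le\min(1,2^{2-k}).$$

The product $\prod_k(1-2^{-k}\theta_k)^{2^k}$ is positive. If $d\ne0$ initially, it therefore alternates in sign and stays bounded away from zero. By Corollary 2, $\{B(t)\}$ is not class-ergodic. ∎

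A sufficient condition in terms of direct flows does survive, with no lower bound on the weights. Let $\pi$ be an absolute probability sequence, and put

$$V_t(J)=\sum_{i,j}\pi_i(t+1)a_{ij}(t)\big|1_{J(t+1)}(i)-1_{J(t)}(j)\big|,\qquad m_t(J)=\sum_{i\in J(t)}\pi_i(t).$$

Call $J$ *substantial* if $0<\liminf_tm_t(J)\le\limsup_tm_t(J)<1$. We say that *consensus in the mean* occurs if $\sum_i\pi_i(t)|x_i(t)-\pi'(s)x(s)|\to0$ for every bounded solution of (1) and every starting time $s$.

**Theorem 5.**

*(i) Consensus in the mean implies $\sum_tV_t(J)=\infty$ for every substantial jet.*

*(ii) If $\sum_tV_t(J)^2=\infty$ for every substantial jet, then consensus in the mean occurs.*

*(iii) Let $\psi:[0,1]\to[0,\infty)$ be nondecreasing, with $\limsup_{v\downarrow0}\psi(v)/v^2=\infty$. Then (ii) is false with $\psi(V_t)$ in place of $V_t^2$, even for reversible chains with constant positive $\pi$.*

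*Proof.* (i) The solution started from $1_{J(s)}$ stays within $\sum_{\tau\ge s}V_\tau(J)$ of $1_{J(t)}$ in $\ell^1(\pi(t))$. On the other hand, $1_{J(t)}$ is at distance at least $\min(m_t,1-m_t)$ from every constant. If the series converges, a large $s$ thus rules out consensus in the mean.

(ii) We may assume $0\le x\le1$. Put $J_\lambda(t)=\{i:x_i(t)>\lambda\}$, and consider the following variant of Gini's mean difference:

$$M(t)=\sum_{i,k}\pi_i(t)\pi_k(t)\max(x_i(t),x_k(t)).$$

Fix $t$. Let $Z_i$ take the value $x_j(t)$ with probability $a_{ij}(t)$, so that its mean is $\xi_i=x_i(t+1)$. Let $\tilde Z_k$ be an independent copy of $Z_k$. Then

$$M(t)-M(t+1)=\sum_{i,k}\pi_i(t+1)\pi_k(t+1)\Delta_{ik},\qquad\Delta_{ik}=\mathsf E\max(Z_i,\tilde Z_k)-\max(\xi_i,\xi_k).$$

Also $V_t(J_\lambda)=\sum_i\pi_i(t+1)w_i(\lambda)$, where $w_i(\lambda)=|1_{\{\xi_i>\lambda\}}-\mathsf P(Z_i>\lambda)|$.

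By symmetry suppose $\xi_i\le\xi_k$, so that $\Delta_{ik}=\mathsf E(Z_i-\tilde Z_k)_+$. Splitting the integral at $\xi_i$ and $\xi_k$ gives

$$\int_0^1w_iw_k\,d\lambda\le\mathsf E(\xi_i-\tilde Z_k)_++\int_0^1\mathsf P(\tilde Z_k\le\lambda<Z_i)\,d\lambda+\mathsf E(Z_i-\xi_k)_+\le3\Delta_{ik}.$$

Indeed, the middle term equals $\Delta_{ik}$, and Jensen's inequality bounds each of the other two by $\Delta_{ik}$. Summing over $i$, $k$ and $t$, we obtain

$$\int_0^1\sum_{t\ge s}V_t(J_\lambda)^2\,d\lambda\le3M(s)\le3.$$

Hence $J_\lambda$ is not substantial for almost every $\lambda$.

The number $-m_t(J_\lambda)$ is the right derivative of the convex function (3). It therefore converges wherever the limit function $\phi$ is differentiable. So $m_t(J_\lambda)$ tends to $0$ or $1$ for almost every $\lambda$, and

$$\sum_{i,k}\pi_i(t)\pi_k(t)|x_i(t)-x_k(t)|=2\int_0^1m_t(J_\lambda)\big(1-m_t(J_\lambda)\big)\,d\lambda\to0.$$

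Since $\pi'(t)x(t)$ is constant, consensus in the mean follows.

(iii) For $k\ge1$, choose $0<r_k\le2^{-k-5}$ with $\psi(r_k)\ge4^kr_k^2$. Put $n_k=\lceil2^{-k-4}/r_k\rceil$ and $T_k=\lceil4^{-k}/r_k^2\rceil$. Then

$$T_k\psi(r_k)\ge1,\qquad T_kr_k/n_k\le2^{5-k}. \tag{9}$$

The population consists of two agents $\alpha,\beta$ and disjoint sets $L_k$. The set $L_k$ has $n_k-1$ agents of weight $4r_k$, so its total weight is less than $2^{-k-2}$. Give $\beta$ the weight $1/2$, and give $\alpha$ the remaining weight, which is at least $1/4$.

In epoch $k$, form a path $\alpha=v_0,v_1,\dots,v_{n_k}=\beta$ through $L_k$. For $T_k$ steps, set $\pi_va_{vw}=r_k$ for neighbors on the path, and put the rest of each row on the diagonal. End the epoch with one step in which all agents except $\beta$ adopt their weighted mean.

Suppose that $\sum_t\psi(V_t(J))<\infty$. Since $\psi$ is positive on $(0,1]$, we have $V_t(J)\to0$. As $\pi_va_{vv}(t)\ge1/8$ for $v=\alpha,\beta$, the memberships of these two agents are eventually constant.

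Assume that these memberships differ. At each late path step $t$, some neighbors $v,w$ then have different memberships at time $t$. The membership of $v$ at time $t+1$ differs from one of them. Since $\pi_va_{vv}\ge r_k$ and $\pi_va_{vw}=r_k$, we get $V_t(J)\ge r_k$. By (9), this contradicts summability.

After passing to the complement if necessary, both $\alpha$ and $\beta$ are therefore eventually outside $J$. At the last step of each late epoch, the row of $\alpha$ gives $V_t(J)\ge2\pi_\alpha m_t(J)$. Hence $J$ is not substantial, and the modified condition holds.

It remains to exclude consensus. Let $0\le x\le1$ be a solution, and in epoch $k$ put $F=\sum_l(l/n_k)\pi_{v_l}x_{v_l}$. Summation by parts shows that a path step changes $F$ by $r_k(x_\alpha-x_\beta)/n_k$. Also $0\le F-x_\beta/2\le2^{-k-2}$. By (9), the epoch changes $x_\beta$ by at most $2(2^{5-k}+2^{-k-2})$. Start from $1_{\{\beta\}}$ at the beginning of a late epoch. Then $x_\beta\ge3/4$ at the end of every later epoch, while the weighted mean is $1/2$. ∎

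## VII. The Continuous Time Case

Let $\Phi(t,s)$, for real $t\ge s\ge0$, be stochastic matrices on $\mathcal V$ whose entries are continuous in $t$. Assume that $\Phi(s,s)=I$ and $\Phi(t,s)=\Phi(t,\tau)\Phi(\tau,s)$. Weights are now required to satisfy $\pi'(t)\Phi(t,s)\le\pi'(s)$. As in the finite result [1, Theorem 6], convergence needs no jet-flow assumption.

**Proposition 1.** *If $\liminf_t\pi_i(t)>0$, then $\lim_t\Phi_{ij}(t,s)$ exists for all $j$ and $s$.*

*Proof.* The proof of Lemma 3 applies without change to the $j$th column, with $S=\{i\}$. Thus $\Phi_{ij}(t,s)$ eventually avoids each of a dense set of positive levels. A bounded, nonnegative, continuous function with this property converges. ∎

At integer times these columns are admissible solutions for the chain $\{\Phi(n+1,n)\}$. Theorem 2, applied to that chain, determines which heavy agents agree.

## VIII. Conclusion

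The jet-flow criterion of Bolouki and Malhamé holds for countable populations. Direct flows decide class-ergodicity when the weights have a uniform lower bound, and effective flows decide it when each agent has its own bound. For the averaging inequality, these individual bounds are also necessary, so the characterization carries no hypothesis. Without uniformity, no criterion that is monotone in the direct rates is exact, and divergence of the squared flows is the optimal sufficient condition of its form.

## References

[1] S. Bolouki and R. P. Malhamé, "Consensus algorithms and the decomposition-separation theorem," arXiv:1303.6674; *IEEE Trans. Autom. Control*, vol. 61, 2016. Theorem numbers refer to the arXiv text.

[2] B. Touri and A. Nedić, "Product of random stochastic matrices," *IEEE Trans. Autom. Control*, vol. 59, 2014.

[3] I. M. Sonin, "The decomposition-separation theorem for finite nonhomogeneous Markov chains and related problems," in *Markov Processes and Related Topics*, IMS Collections, vol. 4, 2008.

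[4] R. Parasnis, M. Franceschetti, and B. Touri, "A Perron-Frobenius theorem for strongly aperiodic stochastic chains," arXiv:2204.00573.

[5] A. V. Proskurnikov, G. C. Calafiore, and M. Cao, "Recurrent averaging inequalities in multi-agent control and social dynamics modeling," arXiv:1910.14465.

[6] H. Cohn, "Products of stochastic matrices and applications," *Int. J. Math. Math. Sci.*, vol. 12, pp. 209–233, 1989.

[7] A. Mukherjea and A. Nakassis, "Convergence of nonhomogeneous stochastic chains with countable states," *J. Multivariate Anal.*, vol. 16, 1985.

[8] M. Grabchak and I. M. Sonin, "A zero-one law for Markov chains," arXiv:2011.04063.

[9] N. Gantert and T. Vilkas, "The averaging process on infinite graphs," arXiv:2408.06859.

[10] J. G. Kemeny, J. L. Snell, and A. W. Knapp, *Denumerable Markov Chains*, 2nd ed. Springer, 1976.

[11] E. G. Mishchenko and P. F. Pshenichka, "Reversible temperature exchange upon thermal contact," *Amer. J. Phys.*, vol. 85, 2017.
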